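\documentclass[11pt,a4paper]{article}
\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{qu}{Question}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\FC}{\mathbb{T}}

\title{Characterizing Hypergraph Horn Functions: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hypergraph Horn functions are the Boolean functions defined by rules of the
form ``each variable of this set follows from the others''. B\'erczi, Boros
and Makino characterized them by means of implicate sets, implicate-duality,
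and an exchange property of the closure operator.

We give a short, self-contained proof of their theorem. The main step is a
formula: the implicate-dual of a function is the circular CNF of the
complements of its true sets. The duality statement follows by applying this
formula twice, and the exchange property needs only one induction. The proof
works for all Boolean functions, Horn or not.
\end{abstract}

\section{Introduction}
\label{sec:intro}

This note gives a short proof of the characterization of hypergraph Horn
functions due to B\'erczi, Boros and Makino~\cite[Theorem~11]{BBM}.

A definite Horn function describes a closure system by a list of implications;
see~\cite{CH} for background. It is \emph{hypergraph Horn} if the list can be
obtained from a hypergraph by letting every element of every hyperedge be
implied by the rest of that hyperedge. For instance, the circuits of a matroid
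describe its flats in this way. The class was introduced in~\cite{BBM} and
studied further in~\cite{BBM2,Zhu}. The theorem in question lists five
conditions equivalent to membership in the class. One extends matroid duality,
and another extends the Mac Lane--Steinitz exchange property.

The only earlier proof we know is the original one; all comparisons and
statement numbers here refer to the arXiv version of~\cite{BBM}. It reaches
duality in three stages. First the exchange characterization is proved
(Lemma~13 there). Next, in the longest step, the implicate-dual $f^i$ of a
function $f$ is shown to have the exchange property, and hence to be hypergraph
Horn (Lemma~16). This is then used to compute $f^{ii}$ (Lemma~17). The
condition on the standard generator is handled separately, by a replacement
argument for minimal representations (Lemma~14).

Our proof writes down a hypergraph for $f^i$ directly: its hyperedges are the
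complements of the true sets of $f$. Checking this takes one line, and $f^{ii}$
is found by substitution, so duality no longer depends on the exchange
property. The replacement argument is also unnecessary, since it is enough to
take a minimal implicate set through a given variable. As a by-product, the
formula for $f^i$ determines the complexity of the first open problem
of~\cite{BBM}.

Several ingredients are not new. The descriptions of true sets and implicate
sets in Lemma~\ref{lem:basic} are essentially Lemma~9 of~\cite{BBM}, and the
passage to complements occurs in the proof of Lemma~17 there. Our contribution
is to apply them to the hypergraph above, before anything is known about $f^i$.
In Lemma~\ref{lem:exchange}, the forward direction follows~\cite{BBM}, and the
converse recasts their minimal counterexample argument as a direct induction.
The mechanism behind the duality is Birkhoff's polarity~\cite{Birkhoff} for the
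symmetric relation $|X\cap Y|\neq1$. This relation is the familiar
orthogonality of circuits and cocircuits; see~\cite[Lemma~2.6]{BC}
and~\cite{Hoch}, and see~\cite{Vad} for a related duality of clutters.
Zhu~\cite{Zhu} uses the same relation to identify the complements of the true
sets of a hypergraph Horn function with the stopping sets of coding theory. No
result of these works is assumed below.

\medskip
Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:hh} defines the
class and its duality. The theorem is stated and proved in
Section~\ref{sec:char}. Section~\ref{sec:comp} contains the complexity
by-product, and Section~\ref{sec:concl} ends with an open problem.

\section{Preliminaries}
\label{sec:prelim}

\paragraph{Hypergraphs.}
Throughout, $V$ is a finite set of variables, and a \emph{hypergraph} is any
family $\cH\subseteq 2^V$. We write $X+v=X\cup\{v\}$, $X-v=X\setminus\{v\}$,
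$\overline{X}=V\setminus X$, and $\cH^c=\{\overline{H}\mid H\in\cH\}$.

\paragraph{Horn functions.}
A \emph{Boolean function} is a map $f:2^V\to\{0,1\}$. A set $X$ is \emph{true}
if $f(X)=1$ and \emph{false} otherwise, and $\cT(f)$ is the family of true
sets. If $f\leq g$ pointwise, then $g$ is a \emph{majorant} of $f$. Formulas
are identified with the functions they represent.

For $v\notin B$, the clause $B\to v$ is false on $X$ exactly when
$B\subseteq X$ and $v\notin X$. It is an \emph{implicate} of $f$ if it is a
majorant of $f$. A conjunction of such clauses, possibly empty, is a
\emph{definite Horn} CNF, and the function it represents is called definite
Horn.

The \emph{closure} $\FC_f(X)$ is the intersection of all true sets of $f$ that
contain $X$, or $V$ if there are none. For definite Horn $f$ this is the usual
closure, the smallest true set containing $X$. For every $f$, it is immediate
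from the definition that $\FC_f$ is monotone, and that $B\to v$ is an implicate
of $f$ if and only if $v\in\FC_f(B)$.

\section{Hypergraph Horn functions}
\label{sec:hh}

The notions of this section come from~\cite{BBM}. The \emph{circular CNF} of a
hypergraph $\cH$ is
\[
\Phi_\cH=\bigwedge_{H\in\cH}\ \bigwedge_{v\in H}\bigl((H-v)\to v\bigr),
\]
and the functions of this form are called \emph{hypergraph Horn}. A set $I$ is
an \emph{implicate set} of $f$ if every clause $(I-v)\to v$ with $v\in I$ is an
implicate of $f$, that is, if $v\in\FC_f(I-v)$ for all $v\in I$. The implicate
sets form the family $\cI(f)$. Those that are not unions of other implicate
sets form the \emph{standard generator} $\cG(f)$. The \emph{implicate-dual}
$f^i$ is the function with
\[
\cT(f^i)=\cI(f)^c .
\]

By definition, $f\leq\Phi_\cH$ holds if and only if $\cH\subseteq\cI(f)$. Since
enlarging $\cH$ only adds clauses, the function
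\[
f^\circ=\Phi_{\cI(f)}
\]
is the least hypergraph Horn majorant of $f$. The next lemma restates the
definitions in terms of set differences.

\begin{lemma}\label{lem:basic}
Let $\cH$ be a hypergraph, $f$ a Boolean function, and $I,X\subseteq V$.
\begin{enumerate}[label={\rm(\alph*)}]\itemsep0em
\item\label{b:true} $\Phi_\cH(X)=1$ if and only if $|H\setminus X|\neq1$ for
all $H\in\cH$.
\item\label{b:imp} $I\in\cI(f)$ if and only if $|I\setminus T|\neq1$ for all
$T\in\cT(f)$.
\item\label{b:cl} If $I\in\cI(f)$ and $I\setminus X=\{w\}$, then
$w\in\FC_f(X)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $v\in H$, the clause $(H-v)\to v$ is false on $X$ exactly when
$H\setminus X=\{v\}$. This gives \ref{b:true} and \ref{b:imp}. In \ref{b:cl} we
have $I-w\subseteq X$, so $w\in\FC_f(I-w)\subseteq\FC_f(X)$.
\end{proof}

\section{Characterizations of hypergraph Horn functions}
\label{sec:char}

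The following is the main theorem of~\cite{BBM}, where it is stated for
definite Horn functions. That hypothesis will not be needed.

\begin{theorem}\label{thm:main}
These six conditions on a Boolean function $f:2^V\to\{0,1\}$ are equivalent.
\begin{enumerate}[label={\rm(\roman*)}]\itemsep0em
\item\label{c:hh} $f$ is hypergraph Horn.
\item\label{c:circ} $f^\circ=f$.
\item\label{c:dual} $f^{ii}=f$.
\item\label{c:imp} Each false set $F$ of $f$ satisfies $|I\setminus F|=1$ for
some $I\in\cI(f)$.
\item\label{c:gen} Each false set $F$ of $f$ satisfies $|I\setminus F|=1$ for
some $I\in\cG(f)$.
\item\label{c:exch} Each false set $F$ of $f$ admits a variable
$u\in\FC_f(F)\setminus F$ such that $v\in\FC_f(F-v+u)$ whenever $v\in F$ and
$f(F-v)=1$.
\end{enumerate}
\end{theorem}

The proof rests on two independent lemmas. The first is the formula for the
implicate-dual.

\begin{lemma}\label{lem:dual}
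Every Boolean function $f$ satisfies $f^i=\Phi_{\cT(f)^c}$ and
$f^{ii}=f^\circ$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:basic}\ref{b:imp}, a set $X$ is true for $f^i$ if and only if
$|\overline{X}\setminus T|\neq1$ for all $T\in\cT(f)$. Since
\[
\overline{X}\setminus T=\overline{T}\setminus X,
\]
Lemma~\ref{lem:basic}\ref{b:true} shows that this is the condition for $X$ to
be true for $\Phi_{\cT(f)^c}$. This proves the first formula. Applying it to
$f^i$ gives $f^{ii}=\Phi_{\cT(f^i)^c}=\Phi_{\cI(f)}=f^\circ$.
\end{proof}

The second lemma deals with the exchange property.

\begin{lemma}\label{lem:exchange}
Conditions \ref{c:imp} and \ref{c:exch} are equivalent.
\end{lemma}
\begin{proof}
Assume \ref{c:imp}, let $F$ be false, and take $I\in\cI(f)$ with
$I\setminus F=\{u\}$. Then $u\in\FC_f(F)\setminus F$ by
Lemma~\ref{lem:basic}\ref{b:cl}. If $v\in F$ and $F-v$ is true, then
$|I\setminus(F-v)|\neq1$ by Lemma~\ref{lem:basic}\ref{b:imp}, so $v\in I$. Thus
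$I\setminus(F-v+u)=\{v\}$, and $v\in\FC_f(F-v+u)$ by
Lemma~\ref{lem:basic}\ref{b:cl}.

Assume \ref{c:exch}. We prove \ref{c:imp} by induction on $|F|$. Let $F$ be
false, and let $u$ be as in \ref{c:exch}. If $F+u\in\cI(f)$, take $I=F+u$.
Otherwise some $v\in F+u$ satisfies
\begin{equation}\label{eq:v}
v\notin\FC_f(F+u-v).
\end{equation}
Here $v\neq u$, because $u\in\FC_f(F)$. So $v\in F$, and $F-v$ is false by
\eqref{eq:v} and the choice of $u$. Induction gives $I\in\cI(f)$ with
$I\setminus(F-v)=\{w\}$ for some $w$. By Lemma~\ref{lem:basic}\ref{b:cl} we
have $w\in\FC_f(F-v)\subseteq\FC_f(F+u-v)$, so $w\neq v$ by \eqref{eq:v}. Hence
$I\setminus F=\{w\}$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:main}}]
As $f^\circ$ is the least hypergraph Horn majorant of $f$, conditions
\ref{c:hh} and \ref{c:circ} are equivalent. Lemma~\ref{lem:dual} gives
\ref{c:circ}$\iff$\ref{c:dual}. By Lemma~\ref{lem:basic}\ref{b:true}, condition
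\ref{c:imp} says that every false set of $f$ is false for
$f^\circ=\Phi_{\cI(f)}$. Since $f\leq f^\circ$, this is \ref{c:circ}.
Lemma~\ref{lem:exchange} gives \ref{c:imp}$\iff$\ref{c:exch}.

Clearly \ref{c:gen} implies \ref{c:imp}. Conversely, given $I\in\cI(f)$ with
$I\setminus F=\{u\}$, choose a minimal implicate set $J$ with
$u\in J\subseteq I$. No implicate set properly contained in $J$ contains $u$,
so $J\in\cG(f)$. Also $J\setminus F=\{u\}$, which proves \ref{c:gen}.
\end{proof}

\begin{remark}
Put $\cH^\perp=\{X\subseteq V\mid |H\cap X|\neq1\text{ for all }H\in\cH\}$.
Lemma~\ref{lem:basic} says that $\cT(\Phi_\cH)^c=\cH^\perp$ and
$\cI(f)=(\cT(f)^c)^\perp$. So when each function is encoded by the complements
of its true sets, the operators $i$ and $\circ$ become $\perp$ and
$\perp\perp$. This is the polarity mentioned in Section~\ref{sec:intro}.
\end{remark}

The other duality statements of~\cite[Section~4]{BBM} can be read off from
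Lemma~\ref{lem:dual}.

\begin{corollary}
The implicate-dual of any Boolean function is hypergraph Horn, and
$f\mapsto f^i$ is an involution on the hypergraph Horn functions.\hfill$\Box$
\end{corollary}

\section{Checking implicate-duality}
\label{sec:comp}

This section is an application and plays no part in the proof above. For
definite Horn CNFs $\Psi$ and $\Gamma$, the inequality $\Psi\geq\Gamma^i$ can
be tested in polynomial time~\cite{BBM}. Question~1 of that paper asks whether
the same holds for the reverse inequality.

\begin{corollary}\label{cor:conp}
Deciding $\Psi\leq\Gamma^i$ for definite Horn CNFs $\Psi$ and $\Gamma$ is
co-NP-complete.
\end{corollary}
\begin{proof}
By Lemmas~\ref{lem:dual} and~\ref{lem:basic}\ref{b:true}, the inequality fails
if and only if there are $T\in\cT(\Psi)$ and $S\in\cT(\Gamma)$ such that
$T\cup S$ misses exactly one variable. Such a pair is a certificate, so the
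problem is in co-NP.

For hardness, take an instance of SAT. Let $V$ consist of a new element $z$ and
both literals of each variable of the instance. Let $\Gamma$ have the clauses
$\{z\}\to\ell$ and $\{\ell,\neg\ell\}\to z$ for every literal $\ell$. Obtain
$\Psi$ from $\Gamma$ by adding $\{\neg\ell\mid\ell\in C\}\to z$ for every
clause $C$ of the instance. The only true set of either formula that contains
$z$ is $V$, so a pair as above has $T\cup S=V-z$. Each of $T$ and $S$ then
contains at most one literal of each complementary pair, hence exactly one, and
the added clauses make $T$ a satisfying assignment. Conversely, a satisfying
assignment $T$ and its opposite $S$ form such a pair.
\end{proof}

\section{Conclusions and open problems}
\label{sec:concl}

The characterization of hypergraph Horn functions reduces to the identity
$\overline{X}\setminus T=\overline{T}\setminus X$ and one induction on false
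sets. The identity also shows that testing $\Psi\leq\Gamma^i$ is hard. Our
reduction uses two different formulas, however, and does not settle the
following problem from~\cite{BBM}.

\begin{qu}
Given a definite Horn CNF $\Psi$, can $\Psi=\Psi^i$ be decided in polynomial
time?
\end{qu}

\end{document}
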